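# Universal graphs with n ln n + O(n) edges for trees, outerplanar graphs and K₂,ₜ-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung and Graham asked for the least number $s(n)$ of edges in an $n$-vertex graph that contains every $n$-vertex tree. We prove that $s(n)=n\ln n+O(n)$. The best previous upper bound was $n\ln n+O(n\ln\ln n)$. Our bound holds for all outerplanar graphs and, more generally, for all graphs with no $K_{2,t}$ minor. This identifies exactly which minor-closed classes, closed under disjoint unions, are as cheap to host as trees.

## 1. Introduction

For a class $\mathcal C$ of graphs, let $u(\mathcal C,n)$ be the least number of edges in an $n$-vertex graph that contains every $n$-vertex member of $\mathcal C$ as a subgraph. For trees, or equivalently for forests, this number is $s(n)$.

**Previous results.** Chung and Graham [3, 4] posed the problem of determining $s(n)$ and showed that $s(n)=\Theta(n\ln n)$. An error in their upper bound, found by Frati, Hoffmann and Tóth, can be repaired; see [7]. Győri, Li, Salia and Tompkins [5] proved
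$$s(n)\ge n\ln n-O(n).$$
The leading constant in the upper bound was lowered to $14/(5\ln2)$ by Kaul, Kim, Kim and Wood [7], and to $19/(6\ln 3)$ by Becker, Panagiotou and Pasch [1]. Very recently He, Salia and Tompkins [6] proved
$$s(n)\le n\ln n+O(n\ln\ln n).$$

Less was known for graphs with cycles. For fixed treewidth $\omega$, the upper bound in [1] is $\frac{19}{6\ln3}(\omega+1)n\ln n+O(n)$. For outerplanar graphs this gives about $8.65\,n\ln n$. To my knowledge, the true leading constant was open.

**New results.**

**Theorem 1.** *For every fixed $t\ge2$ and every $n$, there is an $n$-vertex graph with at most $n\ln n+O_t(n)$ edges that contains every $n$-vertex graph with no $K_{2,t}$ minor.*

**Corollary 2.** *Let $\mathcal C$ be closed under minors and disjoint unions, and contain every star.*

1. *If $K_{2,t}\notin\mathcal C$ for some $t$, then $u(\mathcal C,n)=n\ln n+O(n)$. In particular $s(n)=n\ln n+O(n)$, and the same formula holds for outerplanar graphs.*
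2. *Otherwise $u(\mathcal C,n)\ge 2n\ln n-O(n)$.*

*Proof.* The upper bound is Theorem 1. The lower bounds follow the argument of [5]; see also [1].

Let $a\in\{1,2\}$ and suppose that $\mathcal C$ contains every $K_{a,s}$. For each $j\le n/(2a)$, a universal graph contains $j$ disjoint copies of $K_{a,\lfloor n/j\rfloor-a}$. Delete $a\lfloor n/(2a)\rfloor$ vertices one at a time, as follows. At step $i$, put $j=\lceil i/a\rceil$. One of the $j$ copies has lost at most $a-1$ vertices, so some remaining vertex has degree at least $n/j-2a$. Delete it. In total we remove at least $a\sum_{j\le n/(2a)}(n/j-2a)=an\ln n-O(n)$ edges. ∎

**Method and credit.** The starting point is an idea of Reed and Stein [8] for embedding trees of unbounded degree in dense graphs. They cut the tree into a few *seeds* and many small pieces, and rank the seeds by the number of leaves they carry. They arrange that each new seed sees about half of what certain earlier seeds miss. The ranking then gives Hall's condition for all leaves at once.

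We build this covering property into the host, with the fraction $1/2$ replaced by $1/i$ for the seed of rank $i$. The cost is a harmonic sum. The nested partitions that do this (Lemma 7) are those of reservoir sampling. A discrete version appears in [6], as does the decomposition of ranked weights into uniform ones that we use in Lemma 9. Lemma 6 uses simultaneous bisection, as in [2].

There are two new ingredients. First, we use the covering property at all scales, and make consecutive scales independent so that they can share the load. The costs of the scales then telescope, with summable errors. Second, in a graph with no $K_{2,t}$ minor, the seeds can be separated from one another by deleting few edges (Lemmas 4 and 5).

## 2. Thin graphs

Fix $t\ge2$ and call a graph *thin* if it has no $K_{2,t}$ minor. All implied constants may depend on $t$.

Graphs excluding a fixed planar minor have bounded treewidth [9], so thin graphs have treewidth at most some $\omega=\omega(t)$. We use two standard consequences. A thin graph on $\nu$ vertices has at most $\omega\nu$ edges. It also has a *separator*: a set of at most $\omega+1$ vertices whose removal leaves components of order at most $\nu/2$.

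Put $\lambda(N)=(\omega+1)(\lfloor\log_2N\rfloor+1)$. In a vertex ordering, the *boundary* of an initial segment is the set of its vertices that have a neighbour outside it.

**Lemma 3.** *Let $G$ be thin, with components of order at most $N$. Its vertices can be listed component by component, with the components in any prescribed order, so that every boundary has size at most $\lambda(N)$.*

*Proof.* It suffices to treat one component, and $N=1$ is trivial. List a separator first. Then list the components that remain after its removal, each ordered by induction. Every boundary has size at most $\omega+1+\lambda(\lfloor N/2\rfloor)=\lambda(N)$. ∎

**Lemma 4.** *Let $G$ be thin with at most $N$ vertices, where $N\ge2$, and let $S\subseteq V(G)$. One can delete $O(|S|\ln N)$ edges so that no component contains two vertices of $S$.*

*Proof.* Assume $S\neq\emptyset$ and let $\nu=|V(G)|$. If $\nu\le4|S|$, delete all edges. Otherwise let $L$ be the set of vertices outside $S$ of degree at most $8\omega$. At most $\nu/4$ vertices have larger degree, so $G-L$ has at most $\nu/2$ vertices. Recursively find a suitable edge set $D$ for $G-L$.

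In $G-D$, the set $L$ meets every path between two vertices of $S$. Let $R\subseteq L$ be minimal with this property. For $s\in S$, let $G_s$ be the component of $G-D-R$ containing $s$. By minimality, each $x\in R$ has neighbours in two distinct components $G_s,G_{s'}$. Choose one such pair $\{s,s'\}$ for each $x$.

No pair is chosen $t$ times, since that would give a $K_{2,t}$ minor. The chosen pairs are the edges of a minor of $G$ with vertex set $S$, so there are at most $\omega|S|$ distinct pairs. Hence $|R|\le t\omega|S|$.

Add to $D$ the at most $8t\omega^2|S|$ edges incident with $R$. The recursion has at most $\log_2N$ steps, which gives the bound. ∎

**Lemma 5 (seeds).** *Let $G$ be thin with $N\ge2$ vertices, let $M\subseteq V(G)$, and let $1\le\tau\le N$ be an integer. There are a vertex set $S\supseteq M$ and a set $D$ of $O((N/\tau+|M|)\ln^2N)$ edges such that:*

1. *each component of $G-D$ contains at most one vertex of $S$;*
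2. *each component of $G-S$ has at most $\tau$ vertices and contains $O(\ln^2N)$ ends of edges of $D$.*

*Proof.* Order $G$ by Lemma 3. Split the order into $O(N/\tau+|M|)$ intervals, each of length at most $\tau$ and with at most one vertex of $M$. For an interval $I$, let $\partial_I$ be the boundary of the initial segment preceding $I$. Put $S=M\cup\bigcup_I\partial_I$ and $G_I=G[I\cup\partial_I]$.

Every vertex of $(S\setminus M)\cap I$ lies in the boundary of the initial segment ending with $I$. So $G_I$ contains at most $2\lambda(N)+1$ vertices of $S$. Apply Lemma 4 to these vertices in each $G_I$, and let $D$ be the union of the deleted sets.

An edge between different intervals has its earlier end in $S$. Hence each component of $G-S$ lies in one interval $I$, and all edges incident with it lie in $G_I$. It meets no other $G_{I'}$, which proves (2). Every edge lies in some $G_I$, and so does every path between two vertices of $S$ with no inner vertex in $S$. This proves (1). ∎

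The next lemma gives a wasteful universal graph, which we shall place only on small sets.

**Lemma 6.** *For $N\ge2$ and $\mu\ge1$, there is an $N$-vertex graph with $O(N\ln^2N)$ edges and $O(\mu\ln N)$ distinguished vertices, called ports, with the following property. Every thin $N$-vertex graph with at most $\mu$ marked vertices embeds in it with all marked vertices on ports.*

*Proof.* Fix $\lambda=\lambda(N)$. On $\nu\le4\lambda+3$ vertices, take a clique $Q$. On more vertices, take a set $Q$ of $4\lambda+2+(\nu\bmod2)$ vertices adjacent to everything, and recurse on two equal halves of the rest. Each level of the recursion contributes $O(\lambda N)$ edges. Let $h$ be least with $\mu<2^h$. The ports are the vertices of the sets $Q$ in the first $h$ levels.

Suppose we must embed a graph with $\nu>4\lambda+3$ vertices and fewer than $2^i$ marks. If $\nu$ is odd, put one vertex in $Q$. Order the rest by Lemma 3, and slide a window of half its length from left to right. The first and last windows are complementary, so some window splits the marks as evenly as possible.

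The boundaries at the two ends of this window meet all edges between the window and its complement. From each of these two sides move exactly $2\lambda+1$ vertices to $Q$, including its boundary vertices and one marked vertex if it has any. No edge joins the remaining sides, and each has fewer than $2^{i-1}$ marks. Recurse. No marks remain after $h$ levels. ∎

## 3. The host graph

### 3.1 Blocks

Let $N_0$ be a large constant. For $n<N_0$ use the complete graph. Otherwise define
$$n_0=n,\qquad m_d=\big\lceil e^{\sqrt{\ln n_d}}\big\rceil,\qquad n_{d+1}=\lfloor n_d/m_d\rfloor-m_d .$$
Let $\ell$ be the first index with $n_\ell<N_0$, and continue the sequence up to index $\ell+40$. Since $n_{d+1}\ge\sqrt{n_d}$ for large $n_d$, all these terms are large when $N_0$ is. Put
$$r_0=1,\qquad r_d=\lceil\ln n_d\rceil\ \ (d\ge1),\qquad K_d=m_d(r_{d+1}+1),\qquad c_d=\lfloor n_d/r_d^5\rfloor .$$
When $d$ is fixed, we write $N,m,r,K$ for $n_d,m_d,r_d,K_d$.

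The difference $\sqrt{\ln n_d}-\sqrt{\ln n_{d+1}}$ lies between $1/2$ and $1$. Hence, for $d\le\ell$ and $0\le j\le40$,
$$m_{d+j}=\Theta(m),\qquad n_{d+j}=\Theta(N/m^j),\qquad K=\Theta(m\ln N),\tag{1}$$
and
$$\sum_{d\le\ell+1}\frac1{\ln n_d}=O(1).\tag{2}$$
The constants in (1) do not depend on $N_0$. Every fixed power of $\ln N$ is $o(m)$, and every fixed power of $m$ is $o(N)$. We take $N_0$ large enough for the inequalities below that follow from these facts. In particular $r^2\le m\le K$.

The vertex set of our host $U$ is the only *block* of depth $0$. A block of depth $d<\ell+40$ has $n_d$ vertices. It is partitioned into $m_d$ ordered *children*, which are blocks of depth $d+1$, and a *core* of between $m_d^2$ and $m_d^2+m_d$ vertices. A block is *large* if its depth is less than $\ell$, and *small* otherwise.

Give the top block the interval $[0,1)$. Divide the interval $I(X)$ of each block $X$ equally among its children, in order. All real intervals are of the form $[x,y)$, and $|\cdot|$ denotes the measure of a set of reals. There are $p_d=m_0\cdots m_{d-1}$ blocks of depth $d$, and $p_dn_d\le n$.

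### 3.2 Hubs

**Lemma 7.** *For every $K$ there are partitions $[0,1)=C_1^j\cup\dots\cup C_j^j$, for $1\le j\le K$, with $|C_i^j|=1/j$ and $C_i^{j+1}\subseteq C_i^j$. There is one partition of $[0,1)$ into at most $K^2$ intervals, called atoms, such that every $C_i^j$ is a union of atoms.*

*Proof.* Start with $C_1^1=[0,1)$. To pass from $j$ to $j+1$, remove the rightmost $1/(j+1)$ fraction of each $C_i^j$. The removed parts form $C_{j+1}^{j+1}$. This creates at most $j$ new endpoints. ∎

Thus $C_i^i$ covers a $1/i$ fraction of what $C_{i+1}^{i+1},\dots,C_j^j$ miss. This is the covering property from the introduction.

Working downwards, we copy this system, with $K=K_d$, into every block $X$ of depth $d\le\ell$. That is, we partition $I(X)$ into sets $X[\alpha]$ indexed by the atoms $\alpha$.

Let $X^+$ be the parent of $X$. Consider each set $\Omega=I(X')\cap X^+[\beta]$, where $X'$ is a child of $X$ and $\beta$ is an atom for $X^+$. For the top block, use the sets $\Omega=I(X')$. Cut $\Omega$ from left to right into parts of measure $|\alpha||\Omega|$, and put the part for $\alpha$ into $X[\alpha]$. Define
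$$C_i^j(X)=\bigcup_{\alpha\subseteq C_i^j}X[\alpha].$$
Then $|C_i^j(X)|=|I(X)|/j$.

If $X$ is large and $X'$ is a child of $X$, then for all atoms $\alpha$ for $X$ and $\gamma$ for $X'$,
$$|X[\alpha]\cap X'[\gamma]|=|\gamma|\,|X[\alpha]\cap I(X')|=|\gamma||\alpha||I(X')|=|\alpha|\,|X'[\gamma]|.$$
Consequently, if a function $f$ on $I(X)$ is constant on each of these sets $X'[\gamma]$, then
$$\int_{C_i^j(X)}f=\frac1j\int_{I(X)}f .\tag{3}$$

We also need a bound on fragmentation. After depth $d$ has been treated, all cuts made so far, including the endpoints of the children's intervals, divide $[0,1)$ into at most
$$p_dm_d^6\quad\text{intervals.}\tag{4}$$
Indeed, depth $d$ adds $O(p_dm_dK_{d-1}^2K_d^2)=O(p_dm_d^5\ln^4n_d)$ cuts, where $K_{-1}=1$. For $d\ge1$, induction bounds the number of earlier cuts by $p_{d-1}m_{d-1}^6=O(p_dm_d^5)$.

In the core of each block $X$ of depth $d\le\ell$, choose distinct vertices $h_0(X),\dots,h_K(X)$, called its *hubs*. Let $L(X)$ be the union of the intervals of the first $\lceil m/r^2\rceil$ children of $X$. Give each hub a *target*:
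$$Z(h_i(X))=\begin{cases}L(X)&i=0,\\ L(X)\cup C_i^{r^2}(X)&1\le i\le r,\\ C_i^i(X)&r<i\le K.\end{cases}$$

**(E1)** For each hub of $X$ and each block of depth $d+8$ whose interval meets the hub's target, join the hub to all vertices of that block. Also join it to all vertices of the next block of depth $d+8$ in $[0,1)$, if there is one.

### 3.3 The remaining edges

Let $X$ be large, of depth $d$. Its *micro-blocks* are its descendants of depth $d+11$. Define the following subsets of $X$.

- The *frame* $F(X)$ consists of the vertices of $X$ in no micro-block. It has $O(m^{12})$ vertices and contains the hubs of $X$ and of its children.
- The *reserve* $J(X)$ is the union of the last $z=\lceil m/\ln^3N\rceil$ children.
- $H(X)=F(X)\cup J(X)$. It has $O(N/\ln^3N)$ vertices.
- $A(X)$ is a set of $3\lambda(N)$ vertices of the core that are not hubs.

**(E2)** Put the graph of Lemma 6, with $\mu=m^{13}$, on $J(X)$. Let $P(X)$ consist of its ports together with $F(X)$.

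For a small block put $A(X)=H(X)=P(X)=X$. For any block, let $P_a(X)$ be the union of the sets $P(X')$, where $X'$ is $X$ or a descendant at most $a$ levels below $X$. We add (E3)–(E5) for every large block $X$.

**(E3)** Make $P_{35}(X)$ a clique.

**(E4)** Join $A(X)\cup\{h_0(X)\}$ completely to $H(X)$. Join $A(X)$ completely to $H(X')$ for every child and every micro-block $X'$ of $X$.

**(E5)** Join $A(X')$ completely to $H(X'')$ whenever $X',X''$ are consecutive children, or consecutive micro-blocks, of $X$.

**(E6)** Finally, make every block of depth $\ell$ a clique.

**Lemma 8.** *The graph $U$ has at most $n\ln n+O(n)$ edges.*

*Proof.* For a block $X$ of depth $d\le\ell$,
$$\sum_{i=0}^K\frac{|Z(h_i(X))|}{|I(X)|}\le\frac{2(r+1)}{r^2}+\frac1r+\sum_{i=r+1}^K\frac1i\le\ln\frac Kr+\frac5r .$$
An interval of length $x$ in a target accounts for at most $(xp_{d+8}+3)n_{d+8}\le xn+3n_{d+8}$ edges of (E1). By (4), the targets at depth $d$ consist of at most $(K+1)p_dm^6$ intervals in total. By (1), the terms $3n_{d+8}$ therefore sum to $O(n\ln N/m)=O(n/\ln N)$.

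Using (2), the number of edges in (E1) is at most $n\sum_{d\le\ell}\ln(K_d/r_d)+O(n)$. This sum telescopes:
$$\sum_{d=0}^{\ell}\ln\frac{m_d(r_{d+1}+1)}{r_d}=\ln p_{\ell+1}+\ln r_{\ell+1}+\sum_{d=1}^{\ell+1}\ln\Big(1+\frac1{r_d}\Big)\le\ln n+O(1).$$

Now let $X$ have depth $d<\ell-35$, so that all blocks involved in (E2)–(E5) for $X$ are large. Then (E2) adds $O(N/\ln N)$ edges, (E3) adds $m^{O(1)}$, and (E4) and (E5) add $O(N/\ln^2N)$. By (2), the total over all such blocks is $O(n)$.

Every other edge lies inside a block of depth at least $\ell-35$. These blocks have bounded size, so there are $O(n)$ such edges. ∎

## 4. Allocating space to ranked seeds

This is the Hall-type step, and we construct the allocation explicitly. The lemma is unchanged if all lengths are rescaled.

**Lemma 9.** *Let $X$ be large, of depth $d$. Let $Y$ be the union of the intervals of its first $k\ge1$ children, each of length $\beta$. Let $p\ge0$, and let $w_0>0$ and $w_1\ge\dots\ge w_p\ge\beta/K_{d+1}$ satisfy*
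$$\sum_{i=0}^pw_i=|Y|,\qquad\sum_{0\le i<r^2}w_i\le|L(X)|,$$
*where $w_i=0$ for $i>p$. Then there are distinct hubs $v_0=h_0(X),v_1,\dots,v_p$ of $X$ or of its first $k$ children, and a partition of $Y$ into finite unions of intervals $Y_0,\dots,Y_p$, with $|Y_i|=w_i$ and $Y_i\subseteq Z(v_i)$.*

*Proof.* **Reduction to equal weights.** For $1\le j\le p$, put $a_j=j(w_j-w_{j+1})\ge0$. Then $w_i=\sum_{j\ge i}a_j/j$ for $i\ge1$, and $w_0+\sum_ja_j=|Y|$. Both $L(X)$ and $Y$ are initial parts of $I(X)$, so
$$u:=w_0+\sum_{j<r^2}a_j\le\sum_{0\le i<r^2}w_i\le|L(X)\cap Y|.$$
Let $g$ be the uniform probability density on $L(X)\cap Y$.

If $p<r^2$, then $u=|Y|$ and $ug=\mathbf 1_Y$. Otherwise $\sigma:=|Y|-u\ge a_p=pw_p>0$, and $f=(\mathbf 1_Y-ug)/\sigma$ is a probability density. Both $g$ and $f$ are constant on the interval of each child. Put $g_j=g$ for $j<r^2$ and $g_j=f$ for $r^2\le j\le p$. In both cases,
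$$w_0g+\sum_{j=1}^pa_jg_j=\mathbf 1_Y.\tag{5}$$

**Choice of hubs.** Put $v_i=h_i(X)$ for $i\le\min(p,K)$. Suppose $p>K$. For each of the first $k$ children $X'$, let
$$\pi(X')=\int_{I(X')}f\le\frac\beta\sigma\le\frac{K_{d+1}}p.$$
List the hubs $h_s(X')$ of these children with $r_{d+1}<s\le K_{d+1}$, in nonincreasing order of $\pi(X')/s$, as $v_{K+1},v_{K+2},\dots$.

For $K<j\le p$, put $q_j(X')=\lfloor j\pi(X')\rfloor\le K_{d+1}$. The listed hubs with $s\le q_j(X')$ are those with $\pi(X')/s\ge1/j$, so they come first in the list. Their number is at least
$$\sum_{X'}\big(j\pi(X')-1-r_{d+1}\big)\ge j-m(r_{d+1}+1)=j-K.$$
Hence $v_{K+1},\dots,v_j$ exist and are among them.

**Equal weights.** We claim that, for each $j\le p$, we can write $g_j=\sum_{i=1}^jg_{ij}$, where $g_{ij}$ is a nonnegative step function of integral $1/j$ that vanishes outside $Z(v_i)$.

For $j\le K$, let $g_{ij}=g_j\mathbf 1_{C_i^j(X)}$. Its integral is $1/j$ by (3). If $i>r$, it vanishes outside $C_i^i(X)$. If $i\le r$, it vanishes outside $L(X)$ when $j<r^2$, and outside $C_i^{r^2}(X)$ when $j\ge r^2$.

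Now let $j>K$. For $K<i\le j$, write $v_i=h_s(X')$ and $q=q_j(X')$, and put
$$g_{ij}=\frac q{j\pi(X')}\,f\,\mathbf 1_{C_s^q(X')}.$$
This function has integral $1/j$, is at most $f$, and vanishes outside $C_s^s(X')=Z(v_i)$. These functions have disjoint supports. Thus $f^*=f-\sum_{K<i\le j}g_{ij}$ is nonnegative, has integral $K/j$, and is constant on each set $X'[\gamma]$.

For $i\le K$, put $g_{ij}=f^*\mathbf 1_{C_i^K(X)}$. Its integral is $1/j$ by (3), and $C_i^K(X)\subseteq Z(v_i)$. This proves the claim.

Finally, put $\varphi_0=w_0g$ and $\varphi_i=\sum_{j\ge i}a_jg_{ij}$ for $i\ge1$. Each $\varphi_i$ has integral $w_i$ and vanishes outside $Z(v_i)$. By (5), they sum to $\mathbf 1_Y$. Partition $Y$ into intervals on which all $\varphi_i$ are constant, and divide each interval among the sets $Y_i$ in the proportions $\varphi_i$. ∎

## 5. The embedding

Theorem 1 follows from Lemma 8 and the case $d=0$ of the next proposition, since $c_0=n$. The sets $G_0$ and $B$ let us pass components from one block to the next. The sets $M_a$ record ends of edges deleted at earlier stages, and a vertex of $M_a$ must be placed within $a$ more levels.

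**Proposition 10.** *Let $X$ be a block of depth $d\le\ell+10$. Let $G$ be a thin graph on $n_d$ vertices whose components have order at most $c_d$. Suppose we are given:*

- *a union $G_0$ of components, with at most $2c_d$ vertices, and empty if $d=0$;*
- *a set $B\subseteq V(G_0)$ with $|B|\le\lambda(n_d)$;*
- *sets $M_1,\dots,M_{24}\subseteq V(G)$ with $|M_a|\le m_d^{a/2}$.*

*Then $G$ embeds in $U[X]$ with $V(G_0)$ mapped into $H(X)$, $B$ into $A(X)$, and each $M_a$ into $P_a(X)$.*

*Proof.* We use downward induction on $d$. For a small block, any bijection works by (E6). So let $X$ be large. We first describe how the induction hypothesis will be used.

**Filling a row.** Let $X_1,\dots,X_q$ be consecutive children, or consecutive micro-blocks, of $X$, of depth $e$. Take a thin graph with components of order at most $c_e$, listed as in Lemma 3. Suppose that the list splits into consecutive segments $V_0,V_1,\dots,V_q$, where $|V_i|=n_e$ for $i\ge1$. Suppose also that the *surplus* $V_0$ is a proper, possibly empty, subset of the first component.

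Apply the induction hypothesis to embed the graph induced on $V_i$ in $X_i$, for each $i\ge1$. For $G_0$, take the parts in $V_i$ of the first and last components that meet $V_i$. For $B$, take the vertices with a neighbour in $V_{i+1}$, and none if $i=q$. We may prescribe any sets $M_a$ of the permitted sizes.

Each component meets at most two segments, and they are consecutive. So (E5) supplies all edges between $V_1,\dots,V_q$. The edges leaving $V_0$ will be supplied by (E4), provided that the boundary of $V_0$ is later mapped into $A(X)$.

**Step 1: cutting $G$.** Apply Lemma 5 with $M=M_1\cup\dots\cup M_{24}$ and $\tau=c_{d+11}$. We obtain a set $S$ of seeds and an edge set $D$. Let $M_{25}$ be the set of ends of edges of $D$. Since $|M|=O(m^{12})$ and $N/\tau=O(m^{11}\ln^5N)$, we have $|M_{25}|\le m^{25/2}$.

By (E3), it suffices to embed $G-D$ as the proposition requires, with $M_{25}$ mapped into $P_{35}(X)$.

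Call a component $Q$ of $G-D$ *exceptional* if it lies in $G_0$, or if
$$|Q\cap M_a|>\frac{|Q|}N\,m^{a/2}\ln^4N\quad\text{for some }a\le25.$$
For each $a$, the components satisfying this inequality have at most $N/\ln^4N$ vertices in total. So the exceptional components have at most $27N/\ln^4N$ vertices.

Call any other component *ordinary* if it has at most $c_{d+1}$ vertices, and a *tuft* otherwise. There are at most $N/c_{d+1}=O(m\ln^5N)$ tufts.

Since $c_{d+1}>\tau$, each tuft contains exactly one seed. Removing the seed leaves the *branches* of the tuft. Each branch has at most $\tau$ vertices, avoids $M$, and contains $O(\ln^2N)$ vertices of $M_{25}$. The *weight* of a tuft is the total order of its branches. It lies between $c_{d+1}$ and $c_d$.

**Step 2: dividing the children.** Let $b=n_{d+1}$. Let $\beta=b-O(m^{11})$ be the number of vertices of a child that lie in micro-blocks of $X$. Let $W$ be the total weight of the tufts, and put
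$$k=\min\{\lfloor W/\beta\rfloor,\ m-z\}.$$
The first $k$ children will receive tufts. The next $m-z-k$ will receive ordinary components.

There are enough ordinary vertices for this. Indeed, if $k<m-z$, then $W<(k+1)b$. The ordinary components then have at least
$$mb-(k+1)b-28N/\ln^4N\ge(m-z-k)b$$
vertices, because $(z-1)b=\Theta(N/\ln^3N)$.

**Step 3: ordinary components.** Skip this step if $k=m-z$. Take a minimal family of ordinary components with at least $(m-z-k)b$ vertices, and use it to fill the row of children $k+1,\dots,m-z$. By minimality, the surplus is a proper subset of the first component.

The components meeting one segment have at most $3N/m$ vertices in total, and none is exceptional. So the segment contains at most $3m^{a/2-1}\ln^4N$ vertices of $M_a$. This is less than $1$ for $a=1$, and at most $m_{d+1}^{(a-1)/2}$ for $2\le a\le25$.

We may therefore use the vertices of $M_a$ in each segment as the set $M_{a-1}$ for the corresponding child. They are mapped into $P_a(X)$, as required.

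**Step 4: tufts.** Skip this step if $k=0$.

*Listing each tuft.* Deal the branches of each tuft cyclically into $m^3$ piles. First deal those that meet $M_{25}$, in nonincreasing order of size. Then deal the others, again in nonincreasing order of size. The orders of any two piles differ by at most $2\tau$. So each pile has at least $c_{d+1}/m^3-2\tau>n_{d+11}$ vertices. Each pile contains $O(m^{19/2}\ln^2N)$ vertices of $M_{25}$. List the branches pile by pile, ordering each branch by Lemma 3.

*Placing the seeds.* Take a minimal family of tufts of total weight at least $k\beta$. Call one of them $T_0$. Call the others $T_1,\dots,T_p$, with weights $w_1\ge\dots\ge w_p$. Then $w_0=k\beta-\sum_{i\ge1}w_i$ is positive and at most the weight of $T_0$.

Keep only the last $w_0$ vertices of the list for $T_0$. Let $Q_0$ be the first branch that has a kept vertex. The discarded part of $Q_0$ will be the surplus of the row.

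Translate and rescale $I(X)$ so that the first $k$ children correspond to $Y=[0,k\beta)$. Each micro-block now has an interval of length $n_{d+11}$.

Lemma 9 applies. First, $w_i\ge c_{d+1}\ge\beta/K_{d+1}$ for $1\le i\le p$. Second, if $d=0$ then $L(X)=I(X)$, while if $d\ge1$ then
$$\sum_{0\le i<r^2}w_i\le r^2c_d\le N/r^3\le m\beta/r^2\le|L(X)|.$$
Take the resulting hubs $v_i$ and sets $Y_i$. Map the seed of $T_i$ to $v_i$, which lies in $P(X)$.

*Placing the branches.* Cut each $Y_i$ from left to right into portions, one for each branch of $T_i$ in list order, with measure equal to the order of the branch. For $T_0$, count only kept vertices. The *key* of a branch is the leftmost point of its portion.

Merge the lists by sorting the branches by key, and then move $Q_0$ to the front. This preserves the order within each list. Use the merged list to fill the row of all micro-blocks in the first $k$ children.

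A segment of this row meets at most two piles of each tuft. It therefore contains at most
$$O(m\ln^5N)\cdot O(m^{19/2}\ln^2N)\le m_{d+11}^{12}$$
vertices of $M_{25}$. Use these as the set $M_{24}$ for its micro-block, with the other sets $M_a$ empty. They are mapped into $P_{35}(X)$.

*Edges from seeds to branches.* Number the kept vertices in the merged list $0,1,\dots,k\beta-1$. Each goes to the micro-block whose interval contains its number.

Let $Q\ne Q_0$ be a branch of $T_i$ with key $x$. The portions with smaller keys cover $[0,x)$, and for each tuft at most one of them extends beyond $x$. Their total measure therefore lies between $x$ and $x+(p+1)\tau$. Allowing for $Q_0$ and for $Q$ itself, the vertices of $Q$ have numbers in $[x,x+(p+3)\tau)$.

Now $(p+3)\tau=O(N/m^{10})$, while a block of depth $d+9$ has an interval of length $\Theta(N/m^9)$. So $Q$ is mapped into the union of the block of depth $d+9$ whose interval contains $x$ and the next such block. The same holds at depth $d+8$. Since $x\in Y_i\subseteq Z(v_i)$, (E1) joins $v_i$ to the whole image of $Q$.

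The kept part of $Q_0$ goes to the first micro-block. Its interval lies in $L(X)=Z(v_0)$, so $v_0$ is joined to that image as well.

**Step 5: the remainder.** Let $R$ be the set of vertices not yet embedded. It contains $V(G_0)$. There are exactly $|R|$ unused vertices in $X$. They all lie in $H(X)$, and they include all of $J(X)$ and $A(X)$.

Map $B$ and the boundaries of the at most two surpluses into $A(X)$. These are at most $3\lambda(N)$ vertices.

Order the graph induced on the rest of $R$ by Lemma 3. Among its first $|J(X)|$ vertices, mark the boundary and all vertices of $M_1\cup\dots\cup M_{25}$. There are at most $m^{13}$ marks. By (E2), this initial segment embeds in $J(X)$ with its marks on ports. Map the remaining vertices bijectively to the unused vertices of $F(X)$.

All edges inside $R$ are now present, by (E2), by (E4), and because $P(X)$ is a clique. An edge of $G-D$ leaving $R$ is of one of two kinds. Either it ends at the seed of $T_0$, which is on $h_0(X)$, or it joins the boundary of a surplus to the first segment of its row. Both kinds are supplied by (E4).

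Finally, $V(G_0)$ is mapped into $H(X)$, $B$ is mapped into $A(X)$, and each $R\cap M_a$ is mapped into $P(X)$. This proves the proposition, and with it Theorem 1. ∎

## 6. Concluding remarks

The lower bounds in Corollary 2 do not use the number of vertices of the host. So for trees and outerplanar graphs, allowing extra host vertices saves at most $O(n)$ edges.

The constant in our $O(n)$ term is large, and we do not determine the linear term of $s(n)$. The leading constant for the class of all graphs of treewidth at most $\omega$, asked about in [1], remains open for $\omega\ge2$.
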